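\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{INCLUSIVE DETERMINATION OF $|V_{ub}|$ WITHOUT A SHAPE FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that the $B\to X_u\ell\bar\nu$ rate below the charm threshold, measured with a suitable weight, is bounded from both sides by the inclusive $q^2$ spectrum and the mean and variance of $m_X^2$. The bounds use only the positivity of the physical rate, so they hold for arbitrary leading and subleading shape functions. At each $q^2$ the weight is optimal: no method with the same input has a smaller worst-case error. With the moments evaluated to order $\alpha_s$ and $1/m_b^3$, the remaining ambiguity in $|V_{ub}|$ is $\pm0.9\%$ for $6<q^2<14\,{\rm GeV}^2$, compared with $\pm8\%$ for the usual combined cut. The uncertainties of the moments themselves are additional and are discussed separately.
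\end{abstract}

\section{Introduction}

Inclusive semileptonic $B$ decays give $|V_{cb}|$ to about $1.2\%$~\cite{BCG}. This is possible because only the rate and a few moments are needed, and these have an operator product expansion (OPE) in local operators. For $|V_{ub}|$ the short distance calculations are equally advanced. The differential $b\to u$ rate is known at orders $\alpha_s^2$~\cite{Broggio}, $\alpha_s^3$~\cite{Chen} and $\alpha_s/m_b^2$~\cite{CGN}. However, the cuts which remove the charm background bring in the shape function~\cite{shape} and its subleading partners~\cite{subleading}, and the OPE fixes only the first few moments of these functions.

The possible cuts were compared by Bauer~\cite{Bauer}. The cut $q^2>(m_B-m_D)^2$ avoids the shape function~\cite{qsq}, but it keeps few events and its expansion parameter is $1/m_c$~\cite{Neubert}. The combined cut $m_X<m_D$, $q^2>6\,{\rm GeV}^2$ keeps about $45\%$ of the events. Its sensitivity to the shape function was estimated with a model~\cite{combined}, and the conclusion that it is small was disputed~\cite{BLNP}.

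Present calculations describe the spectrum with parametrized functions~\cite{BLNP,GGOU,Fael}, resummed perturbation theory~\cite{DGE}, a truncated basis~\cite{LST} or neural networks~\cite{NNVub}. Varying the functional form typically moves $|V_{ub}|$ by $1$--$2\%$~\cite{GGOU,NNVub}. Such a spread depends on the family of functions allowed. In Ref.~\cite{NNVub}, for example, steep functions and functions with several large peaks are discarded. Relations to $B\to X_s\gamma$ eliminate the leading shape function~\cite{Lange} and, at tree level, the first subleading ones~\cite{Lee}, but they need the photon spectrum and leave higher terms undetermined. Measurements which extend into the charm region~\cite{BelleII} rely instead on models of signal and background.

The closest earlier work is by Falk, Ligeti and Wise~\cite{FLW}, who used polynomials to bound the fraction of events with $m_X<m_D$ from below. They assumed a positive leading shape function, neglected radiative corrections in the bound, and found a fraction above $59\%$ for $\bar\Lambda=0.6\,$GeV from two moments. Moments dominated by the charm-free region were proposed in Ref.~\cite{BlokMannel}. Positivity has also been used to bound exclusive form factors~\cite{BSUV} and smeared spectral functions on the lattice~\cite{causal}. The mathematical tools below are classical, namely Scarf's mean-variance bound~\cite{Scarf} and the moment problem on an interval~\cite{KN}.

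In this paper I apply positivity to the physical spectrum at fixed $q^2$, where it is exact, and I optimize the observable as well as the bound. This replaces the model estimate of the shape function uncertainty by a two-sided bound which is at or below the size of that estimate. I do not address $|V_{cb}|$, and I do not extract a new central value of $|V_{ub}|$.

\section{Inclusive determination of $V_{ub}$}

I measure the distance from the charm threshold by $y=m_D^2-m_X^2$, so that the charm-free region is $y>0$. At fixed $q^2$ the allowed range is
\begin{equation}
-L\le y\le Y\,,\qquad L=\big(m_B-\sqrt{q^2}\big)^2-m_D^2\,,\qquad Y=m_D^2-m_\pi^2\,.
\end{equation}
In the $B$ rest frame $y+L=2m_B(q_0-\sqrt{q^2})$. Above $q_*^2=(m_B-m_D)^2\simeq11.7\,{\rm GeV}^2$ one has $L<0$ and no cut is needed, so in this section $L>0$. Any lower threshold can be used in place of $m_D$.

The $b\to u$ spectrum can always be written as
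\begin{equation}\label{spectrum}
\frac{d^2\Gamma}{dq^2\,dy}=|V_{ub}|^2\,N(q^2)\,P(y;q^2)\,,
\end{equation}
where $P$ is a probability distribution in $y$. It includes all shape functions, all gluon radiation and all resonances, and I assume nothing about its form. Averages over $P$ are denoted by $\langle\cdots\rangle$. The theoretical input consists of the three fully inclusive quantities
\begin{equation}
N\,,\qquad d=\langle y\rangle\,,\qquad \sigma^2=\langle y^2\rangle-d^2\,,
\end{equation}
which have a local OPE. I take $\sigma^2>0$ and $d>0$, as is the case in the region of interest.

Suppose that each event is counted with a weight $w(y)$ which vanishes for $y\le0$. The measured quantity is then $\Gamma_w=|V_{ub}|^2N\langle w\rangle$. If $\langle w\rangle$ is known to lie between $A$ and $RA$, then
\begin{equation}\label{interval}
\frac{\Gamma_w}{R\,NA}\le|V_{ub}|^2\le\frac{\Gamma_w}{NA}\,.
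\end{equation}
The aim is to bring $R$ close to one. With $\theta(0)=0$, the weights I consider are
\begin{enumerate}
\item The sharp cut, $w_0=\theta(y)$
\item The linear weight, $w_1=y\,\theta(y)$
\item The quadratic weight, $w_2=y\,(1+y/L)\,\theta(y)$
\end{enumerate}
Up to a function of $q^2$, the last is $(m_D^2-m_X^2)(q_0-\sqrt{q^2})\,\theta(m_D-m_X)$.

The sharp cut is poorly controlled by the moments. The Cauchy--Schwarz inequality gives $d^2\le\langle y\theta(y)\rangle^2\le\langle y^2\rangle\langle w_0\rangle$, and hence Cantelli's bound
\begin{equation}\label{R0}
\frac1{R_0}\le\langle w_0\rangle\le1\,,\qquad R_0=1+\frac{\sigma^2}{d^2}\,.
\end{equation}
This range cannot be reduced as long as
\begin{equation}\label{cond}
d+\sigma^2/d<Y\,,
\end{equation}
which holds for all cases in the tables below. The lower end is reached by a distribution on the two points $0$ and $d+\sigma^2/d$. The upper end is reached by one on the points $Y$ and $d-\sigma^2/(Y-d)>0$.

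The other two weights are the cases $\kappa=0$ and $\kappa=1/L$ of $w=y(1+\kappa y)\theta(y)$. The main result is that, for every $0\le\kappa\le1/L$ and every positive spectrum,
\begin{equation}\label{main}
A\le\langle w\rangle\le RA\,,\qquad A=d+\kappa\,(d^2+\sigma^2)\,,\qquad
R=\frac12\left(1+\sqrt{1+\frac{\sigma^2}{A^2}}\,\right).
\end{equation}
To prove this, let $p=y(1+\kappa y)$, so that $\langle p\rangle=A$. Since $1+\kappa y\ge0$ on the whole phase space, $w=(p+|p|)/2$. The lower bound is $|p|\ge p$. The upper bound follows from
\begin{equation}\label{CS}
\langle|p|\rangle^2\le\langle y^2\rangle\,\langle(1+\kappa y)^2\rangle
=\langle y^2\rangle+2\kappa d\langle y^2\rangle+\kappa^2\langle y^2\rangle^2=A^2+\sigma^2\,.
\end{equation}
I write $R_1$ and $R_2$ for the values of $R$ for $w_1$ and $w_2$. The case $\kappa=0$ is Scarf's inequality. It gives $R_1-1\le(R_0-1)/4$, and its upper limit on $|V_{ub}|$ does not involve the variance. The quadratic weight also uses the kinematic endpoint. As $q^2\to q_*^2$ one has $R_2-1={\cal O}(L^2)$, so the bound joins continuously onto the pure $q^2$ cut.

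The OPE is not needed at a single value of $q^2$, because Eq.~(\ref{main}) has a version which holds event by event. For any $t>0$,
\begin{equation}\label{pointwise}
y(1+\kappa y)\le w\le\frac{[1+(\kappa+t)y]^2}{4t}\,,
\end{equation}
where the second inequality follows from $(\alpha+\beta)^2\ge4\alpha\beta$. The average of the right hand side equals $RA$ for
\begin{equation}\label{topt}
t^2=\langle(1+\kappa y)^2\rangle/\langle y^2\rangle\,.
\end{equation}
One can therefore fix a function $t(q^2)$, multiply Eq.~(\ref{pointwise}) by any $g(q^2,E_\ell)\ge0$, and integrate. Both limits are then moments with no cut on $m_X$. This allows for a lepton energy cut, and for a smooth window in $q^2$ which suppresses weak annihilation near $q^2=m_b^2$. Quark-hadron duality is never used at the charm threshold.

The quadratic weight cannot be improved. At fixed $q^2$, and under condition (\ref{cond}), no method which uses the charm-free $m_X$ spectrum together with $N$, $d$ and $\sigma^2$ can guarantee a ratio smaller than $R_2$ between its limits on $|V_{ub}|^2$. This includes methods which are nonlinear in the data. To show this I construct two spectra which such a method cannot tell apart.

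Take $\kappa=1/L$ and $t$ from Eq.~(\ref{topt}). Then $t>\kappa$, since $(t^2-\kappa^2)\langle y^2\rangle=1+2\kappa d$. The polynomial $t^2y^2-(1+\kappa y)^2$ has zero average, and its roots are
\begin{equation}
y_1=\frac1{t-\kappa}>0\,,\qquad y_2=-\frac1{t+\kappa}\in(-L,0)\,.
\end{equation}
The vanishing of the average means $\sigma^2=(y_1-d)(d-y_2)$. There is thus a distribution $P_a$ on these two points with mean $d$ and variance $\sigma^2$. It lies in the physical range, because $y_1<d+\sigma^2/d<Y$. On both points $1+\kappa y=t|y|$, so $P_a$ saturates Eq.~(\ref{CS}) and $\langle w_2\rangle_a=R_2A$.

The second distribution $P_b$ sits on the points $y_1$, $0$ and $-L$, with probabilities
\begin{equation}
\frac{\langle y(y+L)\rangle}{y_1(y_1+L)}\,,\qquad
\frac{\langle(y+L)(y_1-y)\rangle}{L\,y_1}\,,\qquad
\frac{\langle y(y-y_1)\rangle}{L(L+y_1)}\,.
\end{equation}
These are the averages of the Lagrange interpolation polynomials, so $P_b$ is normalized and has the same $d$ and $\sigma^2$. The first probability is positive because $A>0$. The other two can be evaluated with $P_a$, and their polynomials are non-negative at both $y_1$ and $y_2$. Since $p$ vanishes at $0$ and $-L$, one has $\langle w_2\rangle_b=A$.

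In the region $y>0$ each distribution consists of the single point $y_1$, and the two probabilities are in the ratio $R_2$. Therefore $P_a$ with $|V_{ub}|^2=v$ and $P_b$ with $|V_{ub}|^2=R_2v$ give identical data, which proves the claim.

The ratio $R_2$ describes the worst case. For a given measured spectrum one can find the allowed interval exactly, and for any even number $2n$ of known moments. For a polynomial $\phi(y)$ of degree at most $2n$, define the calculated and the measured moment by
\begin{equation}
{\cal N}[\phi]=N\langle\phi\rangle\,,\qquad
{\cal M}[\phi]=\int_{y>0}dy\,\phi(y)\,\frac{d^2\Gamma}{dq^2\,dy}\,.
\end{equation}
A value of $|V_{ub}|$ is compatible with these if and only if ${\cal N}-{\cal M}/|V_{ub}|^2$ is the moment functional of a positive measure on $[-L,0]$. A linear functional has this property if and only if it is non-negative on $r^2$ for all polynomials with $\deg r\le n$, and on $-y(y+L)r^2$ for all with $\deg r\le n-1$~\cite{KN}. The allowed values are therefore exactly
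\begin{equation}\label{exact}
\sup_{\deg r\le n}\frac{{\cal M}[r^2]}{{\cal N}[r^2]}\ \le\ |V_{ub}|^2\ \le
\inf_{\deg r\le n-1}\frac{{\cal M}[y(y+L)r^2]}{{\cal N}[y(y+L)r^2]}\,,
\end{equation}
where only positive denominators are included. For $n=1$ the upper limit is the one obtained from $w_2$.

This interval shrinks exponentially with $n$. The variable $x=1+2y/L$ maps the charm region onto $[-1,1]$, where the Chebyshev polynomials satisfy $T_n^2\le1$. Let $C_n=\langle T_n^2(x)\theta(y)\rangle$, and use $r=T_n$ on the left of Eq.~(\ref{exact}). Since $\langle T_n^2\rangle\le C_n+1$, the lower limit is at least $C_n/(C_n+1)$ times the true $|V_{ub}|^2$. On the right use $r=U_{n-1}$, for which $4y(y+L)U_{n-1}^2/L^2=T_n^2-1$. For $C_n>1$ the upper limit is then at most $C_n/(C_n-1)$ times the true value. Hence
\begin{equation}
\frac{|V_{ub}|^2_{\rm max}}{|V_{ub}|^2_{\rm min}}\le\frac{C_n+1}{C_n-1}\,.
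\end{equation}
If a fraction $p_0>0$ of the decays has $y\ge y_0>0$, then $C_n\ge p_0\,T_n^2(1+2y_0/L)$, which grows exponentially. Only $n=1$ is usable at present, since the fourth moment depends on poorly known matrix elements of dimension seven.

In summary, given the moments, Eqs.~(\ref{interval}) and (\ref{main}) determine $|V_{ub}|$ up to a known ratio. They hold to all orders in $\alpha_s$ and $1/m_b$, and for $w_2$ the ratio is the smallest that can be guaranteed.

\section{Inclusive determination of the moments}

The size of the bounds depends on $d$ and $\sigma^2$. The required OPE results are known~\cite{GGOU}, and I give them in a form from which the tables can be checked. With $s=q^2/m_b^2$ and $u=(m_bv-q)^2/m_b^2$, the hadronic mass is
\begin{equation}
m_X^2=m_Bm_b\,u+(m_B-m_b)\left(m_B-\frac{q^2}{m_b}\right).
\end{equation}
It is therefore enough to know
\begin{equation}
I_k(s)=\frac1{\Gamma_0}\int du\,u^k\frac{d^2\Gamma}{ds\,du}\,,\qquad
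\Gamma_0=\frac{G_F^2|V_{ub}|^2m_b^5}{192\pi^3}\,,\qquad k=0,1,2\,.
\end{equation}

The power corrections to the spectrum are derivatives of $\delta(u)$~\cite{MW,GK}, which are integrated by parts at fixed $s$. Let $a=\alpha_s/\pi$ and $f=2(1-s)^2(1+2s)$, and let a hat denote division by the appropriate power of $m_b$. For $s<1$, in the pole scheme,
\begin{align}
I_0={}&f\left(1-\tfrac12\hat\mu_\pi^2+2a\,\omega\right)+(1-15s^2+10s^3)(\hat\mu_G^2-\hat\rho_{LS}^3)\nonumber\\
&+\left[\tfrac13(37+24s+33s^2+10s^3)-\frac{16}{1-s}\right]\hat\rho_D^3\,,\\
I_1={}&-\tfrac12f(1+s)\,\hat\mu_\pi^2-\tfrac13(1-s)^2(1-17s+10s^2)\,\hat\mu_G^2\nonumber\\
&+\tfrac13(1-s)(5+18s+27s^2+22s^3)\,\hat\rho_D^3\nonumber\\
&-(1-s)(1+2s-13s^2+6s^3)\,\hat\rho_{LS}^3+\tfrac13aJ_1\,,\\
I_2={}&\tfrac13f(1-s)^2\hat\mu_\pi^2-\tfrac43(1-s)^3(1+2s)^2\hat\rho_D^3\nonumber\\
&+\tfrac23(1-s)^3(1-5s+2s^2)\,\hat\rho_{LS}^3+\tfrac13aJ_2\,.
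\end{align}
Here $2a\,\omega(s)$ is the one loop correction to the $q^2$ spectrum~\cite{JK}, which does not enter $d$ or $\sigma^2$ at this order.

Only real gluon emission contributes to $J_1$ and $J_2$. For $0<u<(1-\sqrt s)^2$, Eqs.~(3.1) and (3.2) of Ref.~\cite{DFN} give $\Gamma_0^{-1}d^2\Gamma/ds\,du=aF/3$, where
\begin{align}
F={}&4(1+2s)\left[\frac{2(1-s)^2}{u}+2(1-s)+u\right]\ln\frac{1-s+u+\lambda}{1-s+u-\lambda}\nonumber\\
&-2\left[\frac{7(1-s)(1+2s)}{u}+3-2s\right]\lambda
\end{align}
and $\lambda^2=(1-s+u)^2-4u$. The derivative of the logarithm with respect to $u$ is $(u-1+s)/(u\lambda)$. After an integration by parts, the substitution $u=1+s-2\sqrt s\cosh\vartheta$ makes the integrals $J_k=\int du\,u^kF$ elementary:
\begin{align}
J_1={}&\tfrac29(1-s)(11-9s+72s^2+88s^3)+\tfrac43s^2(9+10s+8s^2)\ln s\,,\\
J_2={}&\tfrac1{36}(1-s)(11-23s+1221s^2+1669s^3+542s^4)\nonumber\\
&+\tfrac13s^2(36+140s+95s^2+14s^3)\ln s\,.
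\end{align}
As a check, integration over $s$ gives
\begin{align}
\int_0^1ds\,I_1&=-\tfrac{13}{20}\hat\mu_\pi^2+\tfrac14\hat\mu_G^2+\tfrac{59}{20}\hat\rho_D^3-\tfrac1{20}\hat\rho_{LS}^3+\tfrac{91}{450}a\,,\nonumber\\
\int_0^1ds\,I_2&=\tfrac8{45}\hat\mu_\pi^2-\tfrac{31}{45}\hat\rho_D^3+\tfrac1{45}\hat\rho_{LS}^3+\tfrac5{324}a\,,
\end{align}
in agreement with Refs.~\cite{FLS,GOU}.

To first order in the corrections, the inputs of the previous section are $N=\Gamma_0I_0/(|V_{ub}|^2m_b^2)$ and
\begin{equation}\label{dsigma}
d=m_D^2-(m_B-m_b)\left(m_B-\frac{q^2}{m_b}\right)-m_Bm_b\frac{I_1}{f}\,,\qquad
\sigma^2=m_B^2m_b^2\,\frac{I_2}{f}\,.
\end{equation}
I convert to the kinetic scheme~\cite{kin} with $\mu=1\,$GeV by substituting
\begin{equation}
m_b\to m_b+\frac{4a}3\left(\frac{4\mu}3+\frac{\mu^2}{2m_b}\right),\quad
\mu_\pi^2\to\mu_\pi^2-\frac{4a}3\mu^2,\quad
\rho_D^3\to\rho_D^3-\frac{8a}9\mu^3,
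\end{equation}
and expanding to first order in $a$. In powers of GeV, the $b\to c$ fit of Ref.~\cite{BCG} gives $m_b=4.573(12)$, $\mu_\pi^2=0.477$, $\mu_G^2=0.306$, $\rho_D^3=0.185$ and $\rho_{LS}^3=-0.130$. I also use $m_B=5.279\,$GeV, $m_D=1.865\,$GeV and $\alpha_s=0.28$. Lepton energy cuts and QED effects are left out. Direct substitution gives Table~\ref{tab:local}.

\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c|c|c|c}
$q^2\,[{\rm GeV}^2]$ & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline\hline
$f$ & 1.60 & 1.48 & 1.35 & 1.21 & 1.07 & 0.92 & 0.78\\
$d\,[{\rm GeV}^2]$ & 1.02 & 1.18 & 1.34 & 1.49 & 1.64 & 1.78 & 1.92\\
$\sigma^2\,[{\rm GeV}^4]$ & 1.71 & 1.37 & 1.09 & 0.84 & 0.64 & 0.46 & 0.32\\
$L\,[{\rm GeV}^2]$ & 4.53 & 3.46 & 2.53 & 1.72 & 1.00 & 0.37 & $-0.18$\\ \hline
$R_0$ & 2.65 & 1.99 & 1.61 & 1.38 & 1.24 & 1.15 & 1\\
$R_1$ & 1.314 & 1.204 & 1.134 & 1.087 & 1.056 & 1.035 & 1\\
$R_2$ & 1.142 & 1.081 & 1.042 & 1.019 & 1.006 & 1.001 & 1\\ \hline\hline
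\end{tabular}
\caption{The moments, and the ratio of the limits on $|V_{ub}|^2$ for the three weights.}
\label{tab:local}
\end{table}

To combine different values of $q^2$, I divide each weight by its upper bound, evaluated at the central parameters, and use unit weight above $q_*^2$. For $w_0$ this is the ordinary combined cut. The ratio $\eta$ of the integrated lower and upper bounds, and the relative half-width $h$ of the interval for $|V_{ub}|$, are
\begin{equation}
\eta=\frac{\int dq^2\,N/R}{\int dq^2\,N}\,,\qquad h=\frac{1-\sqrt\eta}{1+\sqrt\eta}\,.
\end{equation}
In this average I take $N\propto f$. Integrating over the points of Table~\ref{tab:local}, with Simpson's rule except in the last interval, gives Table~\ref{tab:windows}. In its last row the threshold is lowered to the value commonly used in experiments, which amounts to $d\to d-0.59\,{\rm GeV}^2$ and $L\to L+0.59\,{\rm GeV}^2$. The column for $w_0$ is the best that a bound on the event fraction, as in Ref.~\cite{FLW}, can achieve with these moments. The quadratic weight improves on it by a factor of nine or more.

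\begin{table}[t]
\centering
\begin{tabular}{c|c|c||c|c|c}
Threshold & $q^2\,[{\rm GeV}^2]$ & Decays in window & $w_0$ & $w_1$ & $w_2$\\ \hline\hline
$m_D$ & 6--14 & 41\% & 8.2\% & 2.4\% & 0.9\%\\
$m_D$ & 8--14 & 27\% & 4.4\% & 1.2\% & 0.25\%\\
$1.7\,$GeV & 8--14 & 27\% & 9.7\% & 2.8\% & 0.9\%\\ \hline\hline
\end{tabular}
\caption{Half-width $h$ of an interval which contains $|V_{ub}|$ for every positive spectrum with the given moments. The third column is the parton level fraction of decays in the $q^2$ window, before any cut on $m_X$. For the pure $q^2$ cut it is $14\%$.}
\label{tab:windows}
\end{table}

The width of the interval is stable against errors in the moments. For the quadratic weight $A=[d(d+L)+\sigma^2]/L\ge2\sigma\sqrt{d(d+L)}/L$, so that
\begin{equation}
R_2\le\frac12\left(1+\sqrt{1+\frac{L^2}{4d(d+L)}}\,\right)
\end{equation}
for any variance. In the first row of Table~\ref{tab:windows} this limits $h$ to $1.3\%$, or to $1.6\%$ if $d$ is also lowered by $0.2\,{\rm GeV}^2$. A shift of that size is realistic. Averaging Eq.~(\ref{dsigma}) over all $q^2$ with the weight $f$ gives $\langle m_X^2\rangle=2.46\,{\rm GeV}^2$. The linearized $\alpha_s^2\beta_0$ result of Ref.~\cite{GOU} gives $2.28\,{\rm GeV}^2$ for the same heavy quark parameters. On average the omitted terms therefore raise $d$, which narrows the interval.

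The position of the interval is more sensitive, and its errors are not covered by the bounds. Differentiating $N[d(d+L)+\sigma^2]$ and averaging over the window of the first row gives
\begin{equation}
\frac{\delta|V_{ub}|}{|V_{ub}|}\simeq-\frac12\frac{\delta N}{N}-0.35\,\frac{\delta d}{{\rm GeV}^2}-0.07\,\frac{\delta\sigma^2}{\sigma^2}\,.
\end{equation}
The $12\,$MeV error on $m_b$ contributes about $2\%$, and a $30\%$ error on the variance contributes another $2\%$. The linear weight depends less on the variance and may be preferable while that error is large.

The perturbative error on $d$ is too large at one loop for an actual extraction, which should use the higher order results~\cite{Broggio,Chen,CGN}. These can be inserted into Eq.~(\ref{pointwise}) directly, since its limits are ordinary inclusive moments. I have not carried out that evaluation. I therefore make no claim that the total theoretical error is already below the $5$--$6\%$ quoted for hadronic mass cuts in Ref.~\cite{NNVub}.

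\section{Conclusions}

A determination of $|V_{ub}|$ from events below the charm threshold does not require a model of the shape function or the $B\to X_s\gamma$ spectrum. If events are weighted with $(m_D^2-m_X^2)(q_0-\sqrt{q^2})$, positivity confines $|V_{ub}|$ to an interval fixed by three inclusive moments. At each $q^2$ no other use of the same information guarantees a smaller interval, and the allowed range closes exponentially as further moments are added.

With present values of the moments, the combined effect of the leading and all subleading shape functions is at most $\pm0.9\%$ in a window containing $41\%$ of the decays. This is three times the fraction available to the pure $q^2$ cut. For the sharp combined cut the same information allows $\pm8\%$, so smaller errors quoted for that cut rest on further assumptions about the spectrum. The remaining theoretical errors are those of inclusive moments in the local OPE, the same kind that limit $|V_{cb}|$.

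\end{document}
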